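\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nc}{\newcommand}
\nc{\ket}[1]{|#1\rangle}
\nc{\bra}[1]{\langle #1|}
\nc{\av}[1]{\langle #1\rangle}
\nc{\dd}{\mathrm{d}}
\nc{\eps}{\varepsilon}
\nc{\cL}{\mathcal{L}}
\nc{\cM}{\mathcal{M}}
\nc{\cO}{\mathcal{O}}
\nc{\cV}{\mathcal{V}}
\nc{\tr}{\operatorname{tr}}
\nc{\re}{\operatorname{Re}}
\nc{\im}{\operatorname{Im}}
\nc{\negl}{O(N^{-\infty})}
\nc{\CU}{C_U^{(N)}}

\begin{document}

\title{Thermodynamic limit of genuine multipartite correlations in a monitored collective spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the evidence of simulations, Grimsmo, Parkins and Skagerstam proposed the trajectory average of genuine $N$-partite correlations as a witness of the phase transitions of the dissipative Lipkin-Meshkov-Glick model. We derive its steady-state value at large $N$, without a Gaussian ansatz. In the ordered phase, direct photodetection gives the binary entropy of the magnetization, and no unraveling gives a larger limit. Photon counting with any fixed nonzero local oscillator gives $O(\log N/N)$. So does homodyne detection at every angle, including the one at which the simulations show a large value. At that angle the mean photocurrent is blind to the order parameter, but an exact commutator identity shows that the current has a time asymmetry whose sign reveals it. Matching upper and lower bounds show that a superposition of the two ordered states then survives for a time of order $N$.
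\end{abstract}

\maketitle

\emph{Introduction.---}The entanglement that an open system carries along its quantum trajectories depends on how its environment is observed \cite{Nha}. Grimsmo, Parkins and Skagerstam \cite{GPS} extended this notion to many parties by averaging the genuine correlations of Giorgi et al.\ \cite{Giorgi} over trajectories. Their main application was the dissipative Lipkin-Meshkov-Glick (LMG) model of Morrison and Parkins \cite{MP}. Simulations with up to $100$ qubits indicated that under direct photodetection the average marks the boundaries of the ordered phase. Under homodyne detection it was large near one particular angle, and they attributed this to a superposition of two ordered states that the measurement fails to resolve.

Bartolo et al.\ \cite{Bartolo} later found a similar contrast in a Kerr resonator, with parity eigenstates under photon counting and coherent states under homodyne detection. Brown, Jack and Macieszczak \cite{Brown} determined when a symmetry of a master equation carries over to its trajectories, and Mouslopoulos \cite{Mous} studied the readout of parity in an LMG model with a Hermitian jump operator. The closest analytical results are the spin-wave theory of Li et al.\ \cite{Li24} and the large-$N$ equations of Li, Delmonte and Fazio \cite{Li25}, which give the entanglement of infinite-range models under jump and diffusive unravelings. Both treat the conditional state as a single Gaussian packet. They therefore leave open whether a superposition of two packets persists in the steady state. At the special angle this cannot be decided at Gaussian order, where the two packets generate the same record.

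Here we take $t\to\infty$ first and bound all corrections in $N$. We obtain the limit of the measure for every displaced counting scheme and every homodyne angle. The witness survives under direct photodetection, and it vanishes for all the other schemes.

\emph{Average genuine correlations of symmetric states.---}The measure $\CU(t)$ of Ref.~\cite{GPS} is the smallest entanglement entropy of the conditional state over all bipartitions, averaged over the trajectories of an unraveling $U$. We consider permutation-symmetric pure states, with total spin $j=N/2$. The entropy $S_k$ of $k$ qubits obeys $S_k=S_{N-k}$, and it is concave in $k$ by strong subadditivity \cite{LR}. Its minimum over $1\le k<N$ is thus $S_1$. With a bar for the trajectory average,
\begin{equation}\label{eq:C}
\CU=\overline{s(|\mathbf r|)},\qquad \mathbf r=\frac{\av{\mathbf J}}{j},\qquad
s(r)=-\sum_\pm\frac{1\pm r}{2}\log_2\frac{1\pm r}{2}.
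\end{equation}

The model of Ref.~\cite{GPS} has the Hamiltonian and jump operator
\begin{equation}
H=-2hJ_z-\frac{2\lambda}{N}J_x^2,\qquad L=e^{-i\theta}\sqrt{\Gamma/N}\,J_+ .
\end{equation}
Observables evolve with the generator $\cL O=G^\dagger O+OG+L^\dagger OL$, where $G=-iH-L^\dagger L/2$. Homodyne detection at angle $\theta$ monitors $L+L^\dagger$. Counting with a local oscillator $\alpha\in\mathbb C$ uses $\theta=0$, the jump operator $L+\alpha$ and the Hamiltonian $H-\frac i2(\alpha^*L-\alpha L^\dagger)$. Direct photodetection is the case $\alpha=0$. Parity, the rotation by $\pi$ about the $z$ axis, preserves $H$ and reverses $L$.

The support of any steady state is invariant under $J_+$, so it contains the fully polarized state. Two distinct steady states would yield two with orthogonal supports, namely the positive and negative parts of their difference. The steady state $\rho_N$ is therefore unique and parity symmetric. A unique steady state attracts every initial state \cite{SW}.

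\emph{Critical behavior and the choice of unraveling.---}Let $\kappa=\Gamma/2$ satisfy $0<\kappa<\lambda$, and put
\begin{equation}
\Lambda_\pm=\lambda\pm\sqrt{\lambda^2-\kappa^2},\qquad Z=\frac{2h}{\Lambda_+},\qquad
\varphi_0=\frac12\arcsin\frac\kappa\lambda,\qquad \theta_*=\frac\pi2+\varphi_0 .
\end{equation}
The ordered phase is $\Lambda_-<2h<\Lambda_+$. Its two stable mean-field states $p_\pm$, the wells, have height $Z$ and azimuths $\varphi_0$ and $\varphi_0+\pi$ \cite{MP}. Below, $b>0$ is an arbitrary fixed exponent and $N$ is large. Constants may depend on $h$, $\lambda$, $\Gamma$ and $b$, but not on $N$, $t$, $\theta$ or $\alpha$.

\textbf{Theorem 1.} \emph{The following hold for all limit points of $\CU(t)$ as $t\to\infty$.}
\begin{enumerate}
\item[(i)] \emph{In the ordered phase, direct photodetection from an initial state of definite parity gives}
\begin{equation}
\CU=s(Z)+O(1/N).
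\end{equation}
\emph{No unraveling exceeds $s(Z)$ by more than $O(1/N)$.}
\item[(ii)] \emph{In the ordered phase, from any initial state, homodyne detection at any angle and counting with any $N^{-b}\le|\alpha|\le N^b$ give}
\begin{equation}
\CU=O(\log N/N).
\end{equation}
\item[(iii)] \emph{If $2h>\Lambda_+$, or if $h<0$ and $2|h|\ne\Lambda_\pm$, every unraveling gives $\CU=O(\log N/N)$.}
\end{enumerate}

Part (ii) allows $\theta$ and $\alpha$ to be tuned separately for each $N$. The second result shows in what sense one homodyne angle is nevertheless special.

\textbf{Theorem 2.} \emph{In the ordered phase, start from the normalized sum of the spin coherent states $\ket{p_+}$ and $\ket{p_-}$, use homodyne detection at angle $\theta$, and set}
\begin{equation}
\tau=\frac{N}{1+N^2\sin^2(\theta-\theta_*)} .
\end{equation}
\emph{There is a constant $c$ such that, for $0<t\le N^b$,}
\begin{align}
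|\CU(t)-s(Z)|&\le c\big(\sqrt{t/\tau}+N^{-1/2}\big),\label{eq:early}\\
\CU(t)&\le s\big(\max\{0,\,1-c\tau/t-c/N\}\big).\label{eq:late}
\end{align}

Thus the correlations keep the value $s(Z)$ for $t\ll\tau$ and vanish for $t\gg\tau$. The lifetime is of order $1/N$ at a generic angle and of order $N$ at $\theta_*$. For $\Gamma=0.2\lambda$ the formula gives $\theta_*\approx92.87^\circ$, close to the optimum $92.8^\circ$ found at $N=100$ in Ref.~\cite{GPS}.

To prove the theorems we first show that $\rho_N$ concentrates on the stable mean-field states. We then determine whether the record identifies the well.

\emph{The mean-field flow.---}On the unit sphere $m=(x,y,z)$, with azimuth $\varphi$, the mean-field vector field $V$ is \cite{MP}
\begin{equation}
\dot\varphi=-2h+2\lambda z\cos^2\varphi,\qquad \dot z=(1-z^2)(\kappa-\lambda\sin2\varphi).
\end{equation}
At every equilibrium its Jacobian has trace $-2\kappa z$. At the poles $z=\pm1$ the determinant is $(2hz-\Lambda_+)(2hz-\Lambda_-)$. The other equilibria have $\sin2\varphi=\kappa/\lambda$ and a determinant with the sign of $\cos2\varphi$. They are $p_\pm$, present for $2|h|<\Lambda_+$, and two saddles at height $2h/\Lambda_-$, present for $2|h|<\Lambda_-$.

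Assume from now on that $h\neq0$ and $2|h|\ne\Lambda_\pm$. All equilibria are then hyperbolic and have $z\ne0$. The sinks are $p_\pm$ in the ordered phase, and the north pole alone in case (iii).

\textbf{Lemma 1.} \emph{Every nonconstant orbit starts at a source or ends at a sink.}

\emph{Proof.} By the Poincar\'e-Bendixson theorem \cite{Perko} it suffices to exclude periodic orbits and orbits from a saddle to a saddle. The substitution $(h,z,t)\to(-h,-z,-t)$ preserves the equations, so we take $h>0$.

The energy $E=-2hz-\lambda x^2$ obeys $\dot E=\kappa(1-z^2)\dot\varphi$. In either hemisphere $x\ne0$ put $w=y/x$ and $z_*(w)=h(1+w^2)/\lambda$. Then $\dot w=2\lambda(z-z_*)$ and $\dot E=-(\kappa/\lambda)(E+2hz)\dot w$. Hence
\begin{equation}
F=e^{\kappa w/\lambda}E+\frac{2h\kappa}{\lambda}\int_0^w z_*(w')e^{\kappa w'/\lambda}\dd w'
\qquad\text{obeys}\qquad \dot F=-\frac{h\kappa}{\lambda^2}e^{\kappa w/\lambda}\dot w^2 .
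\end{equation}
So $F$ decreases strictly along nonconstant orbits. On each meridian, $E$ and $F$ are smallest at $z=z_*$.

Consider a stretch with $\dot\varphi>0$. On a periodic orbit, or an orbit leaving a saddle, it begins at a point or limit point with $z=z_*$. Since $F$ decreases, the orbit cannot return to that meridian. The circle $x=0$ is crossed only with $\dot\varphi=-2h<0$, so the orbit then stays in its hemisphere forever, at larger $\varphi$. Consequently an orbit that meets $x=0$ has $\dot\varphi\le0$ and decreasing $E$ at all earlier times.

A periodic orbit would have strictly decreasing $F$ or strictly decreasing $E$, which is impossible.

For $\Lambda_-<2h<\Lambda_+$ the only saddle is the north pole. An orbit leaving it cannot reach $x=0$, where $E$ is at least its initial value $-2h$. The unstable and stable directions are $w=w_1$ and $w=-w_1$, where $w_1>0$ and $z_*(w_1)=1$. Along $z=1$ we have $\partial_wF\propto z_*-1<0$ between these values. A returning orbit would therefore increase $F$.

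For $2h<\Lambda_-$ there is one saddle in each hemisphere, and $F$ excludes a loop within a hemisphere. A connection that crosses $x=0$ must reach the meridian of its end point before $\varphi$ starts to increase. There $E$ would be below the common energy of the saddles, which is the minimum on that meridian. $\square$

\emph{Fluctuations about an equilibrium.---}We use a polynomial form of the Holstein-Primakoff expansion \cite{HP}. Let $e$ be an equilibrium and $(e_1,e_2,e)$ a right-handed frame. Put $\eps=N^{-1/2}$, $q_a=\sqrt2\,\eps\,e_a\cdot\mathbf J$ and $n=j-e\cdot\mathbf J$. Exactly,
\begin{equation}\label{eq:alg}
[q_1,q_2]=i-2in/N,\qquad n=\tfrac12(q_1^2+q_2^2-1)+n^2/N .
\end{equation}
We write $O=\cO(\delta)$ if $O/\delta$ is a polynomial in $q_1,q_2,n$ of bounded degree with bounded coefficients, and we call $\cO(1)$ operators \emph{tame}. A state is \emph{localized at} $e$ if each moment of $n$ is bounded uniformly in $N$. The $q_a$ are tridiagonal in $n$ with entries $O(\sqrt{n+1})$, so tame operators have bounded moments in localized states.

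Split $L=\ell+\tilde L$, where $\ell=\frac12\sqrt{\Gamma N}e^{-i\theta}(x+iy)$ is evaluated at $e$. Then $\cL$ is also generated by $\tilde L$ and $\tilde H=H+\frac i2(\ell^*\tilde L-\ell\tilde L^\dagger)$. Up to a constant in $\tilde H$,
\begin{equation}\label{eq:exp}
\tilde L=L_1+\eps L_2,\qquad \tilde H=H_2+\eps H_3+\eps^2H_4 .
\end{equation}
Each coefficient is tame and homogeneous of the indicated degree, with $n$ counted twice. A term $\eps^{-1}H_1$ is absent because $V(e)=0$.

By Eq.~(\ref{eq:alg}), eliminating $n$ and treating the $q_a$ as canonical variables causes errors $\cO(1/N)$. On polynomials in the $q_a$ we thus have $\cL=\cL_0+\eps\cL_1+\cO(1/N)$. Here $\cL_0$ does not raise the degree and preserves evenness and oddness under $q\to-q$. The map $\cL_1$ exchanges even and odd and raises the degree by at most one.

On terms of highest degree $\cL_0$ acts as the linearized flow. Its eigenvalues are therefore $k_1\omega_1+k_2\omega_2$, with integers $k_a\ge0$ and Jacobian eigenvalues $\omega_a$. At a sink, $\cL_0$ is invertible on odd polynomials, and on all polynomials modulo constants. Solving order by order in $\eps$ gives, for every tame $O$ and every $M$, a tame $\Phi$ with
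\begin{equation}\label{eq:poisson}
O=\text{const}+\cL\Phi+\cO(N^{-M}).
\end{equation}

\emph{Localization.---}Let $\dd\mu=(N+1)\bra m\rho\ket m\,\dd m/4\pi$ be the Husimi measure of a state, and let $d(m)$ be the distance to the nearest sink. Fix a small $c_0>0$. For an equilibrium $e$, let $\Pi_e$ project onto $n\le c_0N$. We write $\negl$ for quantities smaller than every power of $1/N$.

\textbf{Lemma 2.} \emph{(a) A state localized at a sink remains so under the master equation, uniformly for $t\le N^b$. (b) In $\rho_N$ we have $\int d^{2k}\dd\mu=O(N^{-k})$ for all $k$. For each sink $e$, the operator $\Pi_e\rho_N\Pi_e$ is localized at $e$, and $\tr(\Pi_e\rho_N\Pi_e\,\cL O)=\negl$ for tame $O$. Moreover $\|(1-\sum_{\rm sinks}\Pi_e)\rho_N^{1/2}\|_2=\negl$.}

\emph{Proof.} Spin operators act on coherent-state projectors as differential operators \cite{Narducci}: $2J_a\ket m\bra m=[Nm_a+\nabla_a+i(m\times\nabla)_a]\ket m\bra m$. Integration by parts gives the exact equation
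\begin{equation}\label{eq:husimi}
\frac{\dd}{\dd t}\int f\,\dd\mu=\int\big(Vf+N^{-1}Df\big)\dd\mu .
\end{equation}
Here $D$ is a second-order differential operator with bounded smooth coefficients and $D1=0$. We need no positivity property of $D$.

First we remove the weight away from equilibria. Let $\sigma(m)$ be the signed time in which the flow carries $m$ to a small transversal ellipse around a sink. Let $f$ be a smooth nondecreasing function of $\sigma$ that rises from $0$ to $1$ within a band $\sigma_1\le\sigma\le\sigma_2$. Extend it by $0$ at the sink and by $1$ outside its basin. Then $Df$ is supported in the band, $Vf\le0$, and we can arrange $Vf<0$ on any smaller closed band.

In the steady state, Eq.~(\ref{eq:husimi}) bounds the weight of the smaller band by $O(1/N)$ times that of the larger. Nested bands then show that every band has weight $\negl$. The same argument applies at sources. By Lemma 1, every compact set free of equilibria has weight $\negl$. For a localized initial state, integrate Eq.~(\ref{eq:husimi}) over time and note that $\int f\dd\mu=\negl$ initially. The same iteration bounds first the time-integrated weight of each band, and then $\int f\dd\mu$ itself, by $(1+t)\negl$.

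Next take local coordinates $\xi$ at an equilibrium $e$. There is a homogeneous polynomial $f_k$ of degree $2k$ with $Vf_k\le-c|\xi|^{2k}$ nearby. At a sink or source, it is plus or minus the $k$th power of a positive quadratic form. At a saddle it is $\xi_{\rm s}^{2k}-\xi_{\rm u}^{2k}$, in stable and unstable coordinates. Insert $f_k$ with a cutoff in Eq.~(\ref{eq:husimi}) and use $|Df_k|\lesssim|\xi|^{2k-2}$. Induction gives, for a small cap about $e$,
\begin{equation}\label{eq:mom}
\int_{\rm cap}|m-e|^{2k}\dd\mu\lesssim N^{-k}\mu({\rm cap})+\negl
\end{equation}
in the steady state. At a sink $f_k\asymp|\xi|^{2k}$, so Gronwall's inequality gives the same bound for the evolving state in (a).

Under $\mu$, the variable $u=(1-e\cdot m)/2$ is a mixture of ${\rm Beta}(n+1,N-n+1)$ laws, weighted by the distribution of $n$. These laws concentrate exponentially at $n/N$ and have $k$th moments of order $[(n+1)/N]^k$. This converts the Husimi bounds into moment bounds for $n$, proving (a) and the localization in (b).

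It also shows that the range $c_0/2\le n/N\le2c_0$ has weight $\negl$ in $\rho_N$, which has two consequences. First, $\Pi_e\rho_N^{1/2}=P_e\rho_N^{1/2}+\negl$ in Hilbert-Schmidt norm, where $P_e=(N+1)\int_{u\le c_0}\ket m\bra m\dd m/4\pi$. Indeed $P_e$ is a function of $n$ that is exponentially close to $\Pi_e$ outside this range. Second, $\cL(\Pi_eO\Pi_e)-\Pi_e(\cL O)\Pi_e$ is supported in this range, because $O$, $H$ and $L$ are banded in $n$. Hence $\tr(\Pi_e\rho_N\Pi_e\cL O)=\negl$ at every equilibrium.

Finally let $e$ be unstable. Choose $v\neq0$, linear in the $q_a$, with $\cL_0v=\omega v$ and $\re\omega>0$. The product rule $\cL(AB)=(\cL A)B+A\,\cL B+[L^\dagger,A][B,L]$ gives
\begin{equation}
\cL\{v^\dagger,v\}=2\re\omega\,\{v^\dagger,v\}+|[v,L_1]|^2+|[v^\dagger,L_1]|^2+\cO(\eps),
\end{equation}
where the commutators are canonical. They cannot both vanish, because $[L_1,L_1^\dagger]=\Gamma z\ne0$ implies that $L_1$ and $L_1^\dagger$ span the linear forms. Take the trace with $\Pi_e\rho_N\Pi_e$ and use Eq.~(\ref{eq:mom}). We get $(c-O(\eps))\tr\Pi_e\rho_N\le\negl$ with $c>0$. Unstable equilibria thus carry weight $\negl$. The remaining claims follow from Eq.~(\ref{eq:mom}) and $0\le1-\sum_eP_e\le1$. $\square$

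\emph{Direct photodetection.---}For any state, $\mathbf r=(1+2/N)\int m\,\dd\mu$. Concavity of the entropy gives $\CU\le s(|\overline{\mathbf r}|)$ for every unraveling. In case (iii), Lemma 2 gives $\overline{r_z}=1-O(1/N)$, which proves the claim.

In the ordered phase the Jacobians at $p_\pm$ are invertible, so there is a smooth $f$ with $Vf=z-Z+O(d^2)$. Equation~(\ref{eq:husimi}) and Lemma 2 then give, as $t\to\infty$,
\begin{equation}\label{eq:rz}
\overline{r_z}=Z+O(1/N),\qquad \overline{(r_z-Z)^2}=O(1/N).
\end{equation}
Since $\overline{r_x}$ and $\overline{r_y}$ tend to zero, the upper bound in (i) follows. Under direct photodetection the parity of the conditional state stays definite, so $r_x=r_y=0$ on every trajectory. Now $s(r)=s(Z)+s'(Z)(r-Z)+O((r-Z)^2)$ on $[-1,1]$, and Eq.~(\ref{eq:rz}) completes the proof of (i).

\emph{Reading the well from the record.---}We remain in the ordered phase and abbreviate $P_{p_\pm}$ and $\Pi_{p_\pm}$ by $P_\pm$ and $\Pi_\pm$. Let $\pi_\pm=\av{P_\pm}$ be the weights of the wells in the conditional state. Projecting $\mathbf r$ on the direction of the heavier well and using Lemma 2 gives
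\begin{equation}\label{eq:min}
\overline{1-|\mathbf r|}\le2\,\overline{\min(\pi_+,\pi_-)}+O(1/N).
\end{equation}
This holds in the steady state and for the evolving state of Theorem 2.

Suppose that a test on a record of duration $T$, at most a power of $N$, identifies the well of a localized initial state with error probability at most $\delta$. Then
\begin{equation}\label{eq:test}
\overline{\min(\pi_+,\pi_-)}\lesssim\delta+\negl
\end{equation}
at the end of the record, in both situations. To see this, write the averaged state at the start of the record as $\Psi\Psi^\dagger$, with $\Psi=\Psi_++\Psi_-+\negl$. Here $\Psi_\pm$ is $\Pi_\pm\rho_N^{1/2}$, or the component along $\ket{p_\pm}$. Let $K$ be the Kraus operator of the record. The average of $\pi_-$ over the records for which the test answers $+$ is
\[
\int_{\text{answer }+}\|P_-^{1/2}K\Psi\|_2^2\le
2\int\|P_-^{1/2}K\Psi_+\|_2^2+2\int_{\text{answer }+}\|K\Psi_-\|_2^2+\negl .
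\]
The first term is $\negl$ by Lemma 2(a), and the second is $O(\delta)$. The other answer is treated alike. The quantity just bounded is linear in the averaged state at the start of the record. Applied to the last $T$ units of a long record, the bound therefore passes to the limit $t\to\infty$.

By Eqs.~(\ref{eq:min}) and (\ref{eq:test}) and the concavity of $s$, Theorem 1(ii) follows from a test with $\delta=O(1/N)$. Equation~(\ref{eq:late}) follows from one with $\delta\lesssim\tau/T+1/N$.

Let $Y_t$ be the integrated homodyne current or the number of counts. Define $\cM O=L^\dagger O+OL$ in the first case and $\cM O=(L+\alpha)^\dagger O(L+\alpha)$ in the second. The drift of $Y$ is $\av{\cM1}_t$, and the drift of a conditional expectation $\av O_t$ is $\av{\cL O}_t$ \cite{WM}. In counting, $\av O_t$ jumps to $\av{\cM O}_t/\av{\cM1}_t$. In homodyne detection,
\begin{equation}\label{eq:filter}
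\dd\av O_t=\av{\cL O}_t\dd t+\big(\av{\cM O}_t-\av{\cM1}_t\av O_t\big)\dd W .
\end{equation}
Words in $\cL$ and $\cM$ govern the correlations of the record \cite{Tilloy} and determine what is observable from it \cite{vH}. To estimate them, choose rates $a_i\geq1$ and form
\begin{equation}
y_0=1,\qquad \dd y_i=-a_iy_i\dd t+y_{i-1}\dd Y,\quad y_i(0)=0\quad(1\le i<k),\qquad S=\int_0^Ty_{k-1}\dd Y .
\end{equation}
For both kinds of record, It\^o's rule shows that $y_i\av O_t$ has drift $y_{i-1}\av{\cM O}_t-y_i\av{(a_i-\cL)O}_t$. With $R_a=(a-\cL)^{-1}$, repeated use of this gives
\begin{equation}\label{eq:S}
S=\int_0^T\av{\cM R_{a_1}\cM\cdots R_{a_{k-1}}\cM1}_t\,\dd t+\text{boundary terms}+\text{martingale}.
\end{equation}

The useful words are the nested commutators
\begin{equation}\label{eq:B}
B_k=\big({\rm ad}_\cM^k\cL\big)1=\sum_{l=1}^k(-1)^l\binom kl\cM^{k-l}\cL\cM^l1 .
\end{equation}
Let $G_0=G$ and $G_{k+1}=[G_k,L]$. The map $\cM$ commutes with $O\mapsto L^\dagger OL$, and each commutator with $\cM$ replaces $G_k$ by $G_{k+1}$. For $k\geq1$ this gives
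\begin{equation}\label{eq:BG}
B_k=G_k+G_k^\dagger\quad\text{(homodyne)},\qquad B_k=(L^\dagger+\alpha^*)^kG_k+\text{h.c.}\quad\text{(counting)}.
\end{equation}
Successive commutators with $J_+$ send $J_x\to-J_z\to-J_+\to0$. Only the interaction term survives three of them, and
\begin{equation}\label{eq:G}
G_3=\frac{6i\lambda\Gamma}{N^2}e^{-2i\theta}\{L,J_z\},\qquad G_4=\frac{12i\lambda\Gamma}{N^2}e^{-2i\theta}L^2 .
\end{equation}
These identities are exact at every $N$.

From now on we expand about $p_+$, and $\av O_+$ denotes the expectation in the normalized state $\Pi_+\rho_N\Pi_+$. Its weight in $\rho_N$ tends to $1/2$ by symmetry. By Lemma 2(b), the constant in Eq.~(\ref{eq:poisson}) can be taken to be $\av O_+$.

\emph{Counting with a local oscillator.---}Here crude bounds suffice. For $|\alpha|\le N^b$, all operator norms, jump rates and moments of the $y_i$ are bounded by powers of $N$. The boundary terms and the martingale in Eq.~(\ref{eq:S}) therefore have $L^2$ norm at most $N^c\sqrt T$ for $T\ge1$. Since $\|R_a\|\le1/a$, for rates of order $a$ we have
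\[
a_1\cdots a_{k-1}\,\cM R_{a_1}\cdots R_{a_{k-1}}\cM1=\cM^k1+\sum_ia_i^{-1}\cM^i\cL\cM^{k-i}1+O(N^c/a^2)
\]
in norm. Comparing the choice $a_1=\dots=a_{k-1}=a$ with the choice in which one rate is doubled isolates each term of Eq.~(\ref{eq:B}) with $l<k$. The term $l=k$ integrates to boundary terms and a martingale.

Take $a$, and then $T$, to be sufficiently large powers of $N$, and apply Eq.~(\ref{eq:poisson}). For any prescribed $M$ and any state localized at $p_+$, we obtain functionals of the record that equal $\av{\cM1}_+$, $\av{B_3}_+$ and $\av{B_4}_+$ up to $L^2$ errors $N^{-M}$.

By parity, the record from $p_-$ has the law of a record from $p_+$ with $\alpha$ replaced by $-\alpha$. Put $\zeta=\alpha/\ell$, where $\ell=|\ell|e^{i\varphi_0}$ and $|\ell|\asymp\sqrt N$. In $\av\cdot_+$ we may replace $L/\ell$ by $1$ and $J_z/j$ by $Z$, with errors $O(\eps)$. By Eqs.~(\ref{eq:BG}) and (\ref{eq:G}), the three estimated values differ between the wells by positive factors of order $N$ times
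\begin{align}
&\re\zeta+O(\eps|\zeta|),\nonumber\\
&\re\big[ie^{-2i\varphi_0}(3\zeta^*+\zeta^{*3})\big]+O(\eps|\zeta|+\eps|\zeta|^3),\\
&\re\big[ie^{-2i\varphi_0}(\zeta^*+\zeta^{*3})\big]+O(\eps|\zeta|+\eps|\zeta|^3).\nonumber
\end{align}
Fix a small $c_1>0$. If $|\re\zeta|\ge c_1|\zeta|$, the first line has size of order $|\zeta|$. Otherwise put $g=\im\zeta$. The last two lines are then $(3g-g^3)\cos2\varphi_0$ and $(g-g^3)\cos2\varphi_0$, up to $O((c_1+\eps)(|g|+|g|^3))$. Now $\cos2\varphi_0>0$ and
\[
\max\big(|3g-g^3|,|g-g^3|\big)\ge\tfrac13\big(|g|+|g|^3\big).
\]
In all cases one of the three differences is therefore $\gtrsim N|\zeta|\gtrsim N^{1/2-b}$. For $M$ large, Chebyshev's inequality gives a test with $\delta=O(1/N)$. This proves Theorem 1(ii) for counting.

\emph{Homodyne detection.---}Replacing $\theta$ by $\theta+\pi$ only reverses $Y$, so let $|\theta-\theta_*|\le\pi/2$. Write
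\begin{equation}
X=\cM1=\beta+\tilde L+\tilde L^\dagger,\qquad \beta=2\re\ell=-\sqrt{\Gamma N(1-Z^2)}\,\sin(\theta-\theta_*).
\end{equation}
Put $\eta=|\beta|+\eps$, so that $\eta^2\asymp1/\tau$. Parity exchanges the wells and reverses $Y$. It is thus enough to find an odd functional of $Y$ whose sign is predictable in the well $p_+$.

We write $S\simeq S'$ if $S-S'$ has $L^2$ norm $O(\sqrt T+T/N)$. The number $\beta$ cancels from the noise term in Eq.~(\ref{eq:filter}). Lemma 2(a) and Eq.~(\ref{eq:poisson}) then give $\int_0^T\av O_t\dd t\simeq T\av O_+$ for tame $O$.

To keep track of the order $\eps$, let $\cV_k$ be the finite-dimensional space of expressions $O_0+\eps O_1$. Here $O_0$ and $O_1$ are polynomials in canonical $q_a$ of degrees at most $k$ and $k+1$, and we compute with $\eps^2=0$. On $\cV_k$ the generator $\cL_0+\eps\cL_1$ is a fixed matrix, which reproduces $\cL$ up to $\cO(1/N)$. Call an element odd if $O_0$ is odd and $O_1$ is even, and even in the opposite case. Inverting $\cL_0$ twice writes each odd element $O$ as $\eps\nu(O)+\cL\Phi$, where $\nu$ is a fixed linear functional. Hence
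\begin{equation}\label{eq:nu}
\av O_+=\eps\nu(O)+O(1/N)\qquad(O\text{ odd}).
\end{equation}

The element $X-\beta$ is odd. Choose $c_2>0$ with $|\nu(X-\beta)|\le c_2/2$ for all $\theta$. If $|\beta|\ge c_2\eps$, then $Y_T\simeq[\beta+\eps\nu(X-\beta)]T$, and the bracket has size of order $\eta$.

Now let $|\beta|<c_2\eps$, so that $\theta=\theta_*+O(1/N)$. Treat $\beta/\eps$ as a bounded coefficient. Then $\cM$ maps $\cV_k$ to $\cV_{k+1}$, has bounded matrix elements, and exchanges even and odd elements. Insert $\ell$ in Eq.~(\ref{eq:G}) and use Eqs.~(\ref{eq:B}), (\ref{eq:BG}) and (\ref{eq:nu}). The result is
\begin{equation}\label{eq:arrow}
\nu\big(\cM\cL\cM X-\cM^2\cL X\big)=-2\Gamma^{3/2}Z\sqrt{(1-Z^2)(\lambda^2-\kappa^2)}+O(\eps).
\end{equation}
The leading term is nonzero throughout the ordered phase. For the current $I=\dot Y$, the two words are the initial slopes of the regular parts of $\overline{I(0)I(t)^2}$ and $\overline{I(0)^2I(t)}$. The current is thus asymmetric under time reversal, with opposite signs in the two wells.

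Use Eq.~(\ref{eq:S}) with $k=3$, with rates independent of $N$, and with the resolvents computed in the spaces $\cV_k$. This adds integrands $\cO(1/N)$ multiplied by the $y_i$. All operators that occur are tame, and the $y_i$ have bounded moments by the Burkholder-Davis-Gundy inequality. For $T\ge1$ we obtain an odd functional
\[
S_{a_1,a_2}\simeq\eps T\,\nu(\cM R_{a_1}\cM R_{a_2}X).
\]
The Neumann series of $R_a$ converges on each $\cV_k$ for large $a$, and it gives
\begin{equation}
S_{a,2a}-S_{2a,a}\simeq\eps T\Big[\frac{\nu(\cM\cL\cM X-\cM^2\cL X)}{4a^3}+O(a^{-4})\Big].
\end{equation}
By Eq.~(\ref{eq:arrow}), a large fixed $a$ keeps the bracket bounded away from zero.

In both ranges of $\beta$ we now have an odd functional with a signal of order $\eta T$ and noise $O(\sqrt T+T/N)$. Chebyshev's inequality gives $\delta\lesssim\tau/T+1/N$. In the second range this bound is trivial for $T<1$. This proves Eq.~(\ref{eq:late}). Taking $T=N^2$ completes Theorem 1(ii).

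\emph{Survival of the superposition.---}It remains to prove Eq.~(\ref{eq:early}). We bound the overlap of the two record laws with a two-sided master equation, a method from quantum hypothesis testing and estimation \cite{Molmer,Catana}. Let $\mathbb E$ be the Wiener average over $Y$, let $\dd K=(G\,\dd t+L\,\dd Y)K$ with $K(0)=1$, and put
\[
\mathcal F=\mathbb E\,\|K\ket{p_+}\|\,\|K\ket{p_-}\| .
\]
Lemma 2(a) gives $2\overline{\sqrt{\pi_+\pi_-}}=\mathcal F+\negl$, and hence $\overline{(\pi_+-\pi_-)^2}\le2(1-\mathcal F)+\negl$. It also gives $\mathbf r=\pi_+p_++\pi_-p_-$ up to a mean error $O(\eps)$, with $\overline{1-\pi_+-\pi_-}=\negl$. Since
\[
|\pi_+p_++\pi_-p_-|^2=Z^2(\pi_++\pi_-)^2+(1-Z^2)(\pi_+-\pi_-)^2,
\]
it suffices to show that $1-\mathcal F\lesssim\sqrt{t/\tau}$ for $t\le\tau$.

Multiply $K$ by the phase $\exp(-iY_t\im\ell)$. By It\^o's rule, and up to a further phase, the result $K_A$ is the propagator for the jump operator and Hamiltonian
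\begin{equation}
A=\tilde L+\beta/2,\qquad H_A=\tilde H-\tfrac{i\beta}{4}(\tilde L-\tilde L^\dagger).
\end{equation}
Parity gives $\|K[Y]\ket{p_-}\|=\|K_A[-Y]\ket{p_+}\|$. Conjugate $K_A[-Y]$ with the rotation by $\pi$ about $p_+$, which reverses $q_a$ and fixes $n$ and the ray of $\ket{p_+}$. By Eq.~(\ref{eq:exp}), this gives the propagator $K'$ of the pair $(A',H')$ obtained from $(A,H_A)$ by reversing the explicit coefficients $\eps$ and $\beta$.

Define $[O]_t=\mathbb E\bra{p_+}K'^\dagger OK_A\ket{p_+}$. Then $\mathcal F\ge|[1]_t|$. By the Cauchy-Schwarz inequality and Lemma 2(a), $[O]_t$ is bounded for tame $O$. Its time derivative is $[\mathcal GO]_t$, where
\[
\mathcal GO=(iH'-\tfrac12A'^\dagger A')O+O(-iH_A-\tfrac12A^\dagger A)+A'^\dagger OA .
\]
With $\Delta=\beta/2+\eps L_2$, direct substitution gives
\begin{equation}
\mathcal G1=Q-2\Delta^\dagger\Delta,\qquad
Q=-2i\eps H_3-\tfrac\beta2(L_1-L_1^\dagger)+L_1^\dagger\Delta-\Delta^\dagger L_1 .
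\end{equation}
Here $Q=\cO(\eta)$ is odd in the $q_a$, and $\Delta^\dagger\Delta=\cO(\eta^2)$. Therefore $1-\mathcal F\lesssim(\eta+\eta^2)t$, which suffices for $t\le\min(1,\tau)$.

If $1\le t\le\tau$, then $\eta$ is bounded and $\mathcal G=\cL_0+\cO(\eta)$ on tame operators. Since $Q$ is odd, there is a $\Phi=\cO(\eta)$ with $\cL_0\Phi=-Q+\cO(\eta/N)$. Then $\mathcal G(1+\Phi)=\cO(\eta^2)$, and so
\[
1-\mathcal F\lesssim\eta+\eta^2t\lesssim\sqrt{t/\tau}.
\]
This completes the proof of Theorem 2.

\emph{Conclusions.---}Under direct photodetection, the average genuine correlations of the dissipative LMG model converge to $s(2h/\Lambda_+)$ in the ordered phase and to zero in the polarized phases of Theorem 1(iii). They vanish continuously, with infinite slope, at $2h=\Lambda_+$. Across the window $0\le2h\le\Lambda_-$ they rise from zero to $s(\Lambda_-/\Lambda_+)$. This proves the witness property proposed in Ref.~\cite{GPS} and shows that direct photodetection is asymptotically optimal.

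The homodyne enhancement behaves differently. It is a transient whose lifetime is at most of order $N$, and at large $N$ it is absent from the steady state at every angle. Any fixed nonzero local oscillator removes the counting signal as well.

We have not located the jump inside the window, which is $0\le h/\lambda\lesssim0.0025$ for $\Gamma=0.2\lambda$, or treated the degenerate fields $2|h|=\Lambda_\pm$. Our constants are not explicit, so the theorems do not fix the value of the measure at $N=100$. The identities (\ref{eq:BG}) hold for any Hamiltonian and single jump operator, and they may help to decide the same question in other symmetry-broken open systems.

\end{document}
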